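\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Mc}{\mathcal M}
\newcommand{\CH}{C_{\mathrm H}}
\newcommand{\CS}{C_{\mathrm S}}
\newcommand{\asym}{\alpha_{\mathrm{sym}}}
\newcommand{\abr}{\alpha_{\mathrm{br}}}
\newcommand{\aFS}{\alpha_{\mathrm{FS}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ws}{\overline W}
\DeclareMathOperator{\sech}{sech}

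\begin{document}

\title[A symmetry region for the fractional CKN inequality]{An explicit region of symmetry, non-degeneracy and stability for the fractional Caffarelli--Kohn--Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fractional Caffarelli--Kohn--Nirenberg inequality
\[
\int_{\R^n}\int_{\R^n}\frac{(u(x)-u(y))^2}{|x|^\alpha|x-y|^{n+2s}|y|^\alpha}\dd x\dd y\ge \Lambda\,\big\||x|^{-\beta}u\big\|_{L^p}^2
\]
for $0<s<\min\{1,n/2\}$, $2<p<2^*_s$ and $-2s<\alpha<\frac{n-2s}2$. Non-degeneracy and stability of its minimizers were known for $\alpha\ge0$. For every $p$ we give two explicit numbers $\abr<\asym<0$. If $\alpha\ge\asym$, the Euler--Lagrange equation has one positive solution up to dilations, this solution is radial and non-degenerate, and the inequality is quantitatively stable. If $\alpha\le\abr$, no minimizer is radial. The Hardy coefficients associated with $\abr$ and $\asym$ differ by a factor smaller than $\frac{n+2s}{n-2s}$.

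For $p$ close to $2^*_s$ we close the gap: symmetry is lost exactly where the radial minimizer becomes degenerate.
\end{abstract}

\maketitle

\section{Introduction and main results}

The inequality of Caffarelli, Kohn and Nirenberg \cite{CKN},
\[
\int_{\R^n}|x|^{-2\alpha}|\nabla u|^2\dd x\ge\Lambda\,\big\||x|^{-\beta}u\big\|_{L^p}^2,
\]
is invariant under rotations, but its minimizers need not be \cite{CW}. Felli and Schneider \cite{FS} located the curve on which the radial critical point stops being linearly stable. Dolbeault, Esteban and Loss \cite{DEL} proved that symmetry is lost exactly on that curve. On its stable side the minimizer is non-degenerate, and an estimate of Bianchi--Egnell type holds \cite{BE,WW}.

\subsection{The fractional CKN inequality}
Throughout the paper we assume
\begin{equation}\label{par}
\begin{gathered}
n\ge1,\qquad 0<s<\min\Big\{1,\frac n2\Big\},\qquad 2<p<2^*\coloneqq\frac{2n}{n-2s},\\
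-2s<\alpha<\frac{n-2s}2,\qquad \beta=\alpha+s-n\Big(\frac12-\frac1p\Big).
\end{gathered}
\end{equation}
We consider the inequality
\begin{equation}\label{ckn}\tag{CKN}
\|u\|_{D^s_\alpha}^2\coloneqq\int_{\R^n}\int_{\R^n}\frac{(u(x)-u(y))^2}{|x|^\alpha|x-y|^{n+2s}|y|^\alpha}\dd x\dd y\ge\Lambda\,\big\||x|^{-\beta}u\big\|_{L^p}^2 ,
\end{equation}
where $\Lambda$ is the best constant and $u$ ranges over the completion $D^s_\alpha$ of $C_c^\infty(\R^n)$. A suitable multiple of any minimizer is positive and solves
\begin{equation}\label{el}\tag{CKN-eq}
\mathcal L_{s,\alpha}U(x)\coloneqq\mathrm{P.V.}\int_{\R^n}\frac{U(x)-U(y)}{|x|^\alpha|x-y|^{n+2s}|y|^\alpha}\dd y=\frac{U^{p-1}}{|x|^{\beta p}}.
\end{equation}
The dilations $U_\lambda(x)=\lambda^{\frac{n-2s}2-\alpha}U(\lambda x)$ are again solutions. We call $U$ \emph{non-degenerate} if every solution $\varphi\in D^s_\alpha$ of
\begin{equation}\label{lin}
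\mathcal L_{s,\alpha}\varphi=(p-1)|x|^{-\beta p}U^{p-2}\varphi
\end{equation}
is a multiple of $\partial_\lambda|_{\lambda=1}U_\lambda$. The earlier results closest to ours are the following.
\begin{enumerate}[label=(\Alph*)]
\item Minimizers exist, and they are radial if $\alpha\ge0$ \cite{GS,ADG}.
\item\label{B} For $n\ge2$, positive radial solutions are non-degenerate within the radial class; for $n>2$, radial minimizers are unique \cite[Theorems 1.5 and 1.6]{ADG}.
\item Minimizers are not radial if $\alpha$ is close to $-2s$, or if $\alpha<0$ and $p$ is close to $2^*$ \cite{MN20}, \cite[Theorem 1.4]{ADG}.
\item\label{D} For $\alpha\ge0$, positive solutions are non-degenerate and \eqref{ckn} is quantitatively stable. This is due to De Nitti, Glaudo and K\"onig \cite[Theorems 1.1 and 1.3]{DGK}, after Musina and Nazarov \cite{MN21} for $\alpha=0$.
\item\label{E} For $\alpha<0$, minimizers are radial if $p$ is close enough to $2$ \cite[Theorem 1.5]{DGK}. The proof is by contradiction and gives no explicit range.
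\end{enumerate}
To our knowledge, \ref{E} is the only symmetry result for $\alpha<0$, and \ref{D} has not been extended to negative $\alpha$.

\subsection{Symmetry, non-degeneracy and stability for \texorpdfstring{$\alpha\ge\asym$}{alpha above the symmetry curve}}
Define $C(\alpha)$ by $(-\Delta)^s|x|^{-\alpha}=-C(\alpha)|x|^{-\alpha-2s}$, and introduce two constants:
\[
C(\alpha)=-4^s\frac{\Gamma(\frac{n-\alpha}2)\Gamma(\frac{2s+\alpha}2)}{\Gamma(\frac{n-2s-\alpha}2)\Gamma(\frac\alpha2)},\qquad
\CH=4^s\frac{\Gamma(\frac{n+2s}4)^2}{\Gamma(\frac{n-2s}4)^2},\qquad
\CS=\frac{\Gamma(\frac{n+2s}2)}{\Gamma(\frac{n-2s}2)}.
\]
Here $\CH$ is the best constant in the fractional Hardy inequality. On the interval in \eqref{par}, $C(\alpha)$ decreases strictly from $+\infty$ to $-\CH$, and $C(0)=0$. The duplication formula and the log-convexity of $\Gamma$ give
\begin{equation}\label{ratio}
1<\frac{\CS}{\CH}=\frac{\Gamma(\frac{n+2s}4+\frac12)\,\Gamma(\frac{n-2s}4)}{\Gamma(\frac{n-2s}4+\frac12)\,\Gamma(\frac{n+2s}4)}<\frac{n+2s}{n-2s}.
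\end{equation}
We may therefore define $-2s<\abr(p)<\asym(p)<0$ by
\[
C(\asym)=\CH\,\frac{2^*-p}{p-2},\qquad C(\abr)=\CS\,\frac{2^*-p}{p-2}.
\]

\begin{theorem}[Symmetry, uniqueness and non-degeneracy]\label{thm:main}
Assume \eqref{par} and $\alpha\ge\asym(p)$. Then \eqref{el} has exactly one non-negative solution $U\in D^s_\alpha\setminus\{0\}$ up to dilations. This solution is radial and non-degenerate.
\end{theorem}

No minimality or symmetry is assumed of the solution. In particular, the minimizers of \eqref{ckn} are the functions $cU_\lambda$.

\begin{corollary}[Stability]\label{cor:stab}
Assume \eqref{par} and $\alpha\ge\asym(p)$. There is $\kappa>0$ such that, for all $u\in D^s_\alpha$,
\begin{equation}\label{stab}
\|u\|_{D^s_\alpha}^2-\Lambda\big\||x|^{-\beta}u\big\|_{L^p}^2\ge\kappa\inf_{c\in\R,\,\lambda>0}\|u-cU_\lambda\|_{D^s_\alpha}^2 .
\end{equation}
\end{corollary}

The hypothesis can be written as
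\[
p-2\le\frac{(2^*-2)\CH}{\CH+C(\alpha)}.
\]
Thus these results contain both \ref{D} and \ref{E}, and they apply to some negative $\alpha$ for every $p$.

\subsection{Symmetry breaking and the sharp threshold}
The range of Theorem \ref{thm:main} cannot be enlarged by much.

\begin{theorem}[Symmetry breaking]\label{thm:break}
Assume \eqref{par} and $\alpha\le\abr(p)$. Then no positive radial solution of \eqref{el} is a local minimizer of the quotient in \eqref{ckn}. In particular, no minimizer is radial.
\end{theorem}

By \eqref{ratio}, the value of $C(\alpha)$ at which symmetry is lost is now known up to the factor $\frac{n+2s}{n-2s}$, uniformly in $p$. This factor tends to $1$ as $s/n\to0$. Near the critical exponent we obtain the exact analogue of the classical picture.

\begin{theorem}[Sharp threshold]\label{thm:sharp}
There is $p_0=p_0(n,s)<2^*$ such that, for each $p\in(p_0,2^*)$, some $\aFS(p)\in(\abr(p),\asym(p))$ has the following properties.
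\begin{enumerate}[label=(\roman*)]
\item If $\alpha\ge\aFS$, the minimizer of \eqref{ckn} is radial and unique up to multiples and dilations. If $\alpha<\aFS$, no minimizer is radial.
\item If $\alpha>\aFS$, the minimizer is non-degenerate and \eqref{stab} holds. If $\alpha=\aFS$, the solutions of \eqref{lin} form a space of dimension $n+1$.
\end{enumerate}
Moreover,
\[
\lim_{p\to2^*}\frac{p-2}{2^*-p}\,C(\aFS(p))=C_*\coloneqq\CS\,\frac{\Gamma(\frac n2)\,\Gamma(\frac{n-2s+1}2)}{\Gamma(\frac{n+1}2)\,\Gamma(\frac{n-2s}2)}.
\]
\end{theorem}

\begin{remark}[What remains open]
One expects (i) and (ii) to hold for every $p\in(2,2^*)$, and we do not prove this. For $p\le p_0$ the strip $\abr<\alpha<\asym$ is left undecided. The factor $\CS/\CH$ is less than $5$ for $n\ge3$, but it is large when $n\le2$ and $s$ is close to $n/2$.
\end{remark}

\subsection{Comments on the proofs}
The function $W=|x|^{-\alpha}U$ solves an equation with the Hardy potential $C(\alpha)|x|^{-2s}$. For $\alpha<0$ this potential has the wrong monotonicity for the method of moving planes. Our main observation is that the method does apply to the shifted function
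\[
W+k|x|^{-\frac{n-2s}2}
\]
for one particular $k>0$, as long as $\alpha\ge\asym$. The planes are then moved as in \cite{GNN,CLL}; see \cite{BL,DMPS} for related uses without a shift. A derivative of the shifted function is a positive supersolution of the linearized equation in a half-space, and this excludes non-radial elements of the kernel.

For radial functions we do not rely on \ref{B}. We use a nonlocal Hamiltonian of the kind found in \cite{CS,FLSi}, written as a series like the Wronskian of \cite{ACD}. It reduces uniqueness and non-degeneracy to an upper bound on the peak of the solution. This reduction is due to Su, Zhang and Zhang \cite{SZZ}, who treat $-\partial_x^2+(-\partial_x^2)^s$ on the line and derive the peak bound from its Green kernel. Here the bound follows from the monotonicity of the shifted function.

Theorem \ref{thm:break} uses the test functions of Frank and Lieb \cite{FL}. Theorem \ref{thm:sharp} is proved by a Lyapunov--Schmidt reduction near the Sobolev optimizers.

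\subsection{Structure of the paper}
Section \ref{sec:cyl} moves the problem to the cylinder, and Section \ref{sec:prel} collects preliminaries. Theorem \ref{thm:main} is proved in Sections \ref{sec:sym}--\ref{sec:nondeg}. Corollary \ref{cor:stab}, Theorem \ref{thm:break} and Theorem \ref{thm:sharp} are proved in Sections \ref{sec:stab}, \ref{sec:break} and \ref{sec:sharp}, respectively.

\section{Main results in the cylindrical formulation}\label{sec:cyl}

We abbreviate
\[
m=\frac{n-2s}2,\qquad\bar m=\frac{n+2s}2,\qquad q=p-1,\qquad\mu=C(\alpha)+\CH>0 .
\]
Let $\Cyl=\R\times\mathbb S^{n-1}$, where $\mathbb S^0$ carries the counting measure. We identify $z=(\tau,\omega)\in\Cyl$ with $x=e^\tau\omega$, and call a function \emph{radial} if it depends only on $\tau$. With $C_{n,s}$ the constant in the singular integral for $(-\Delta)^s$, and $\zeta=(\varsigma,\theta)$, set
\begin{gather*}
K(z,\zeta)=C_{n,s}\big(2\cosh(\tau-\varsigma)-2\omega\cdot\theta\big)^{-\bar m},\\
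\Pc v(z)=\mathrm{P.V.}\!\int_\Cyl K(z,\zeta)(v(z)-v(\zeta))\dd\zeta,\qquad
\Ec(v)=\frac12\iint K(z,\zeta)(v(z)-v(\zeta))^2 .
\end{gather*}
Since $(-\Delta)^s|x|^{-m}=\CH|x|^{-\bar m}$, a change of variables gives
\begin{equation}\label{conj}
|x|^{\bar m}(-\Delta)^s(|x|^{-m}v)=\Pc v+\CH v .
\end{equation}
By the ground state representation (see \cite{FLSe} and \cite[Section 3]{ADG}), the map $u\mapsto v=|x|^{m-\alpha}u$ is an isomorphism of $D^s_\alpha$ onto $H^s(\Cyl)$, and
\[
\tfrac12C_{n,s}\|u\|_{D^s_\alpha}^2=\|v\|_*^2\coloneqq\Ec(v)+\mu\|v\|_2^2,\qquad \big\||x|^{-\beta}u\big\|_{L^p}=\|v\|_p .
\]
Dilations become translations in $\tau$. Inequality \eqref{ckn} becomes $\|v\|_*^2\ge S\|v\|_p^2$ with $S=\frac12C_{n,s}\Lambda$. After multiplying $v$ by a constant, \eqref{el} becomes
\begin{equation}\label{eq}
\Pc v+\mu v=v^q\quad\text{on }\Cyl .
\end{equation}
From now on, a \emph{solution} is a non-negative weak solution $v\in H^s(\Cyl)\setminus\{0\}$ of \eqref{eq}. Its linearized operator is
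\[
L=\Pc+\mu-qv^{q-1}.
\]
If $v$ is a local minimizer of $\|v\|_*^2/\|v\|_p^2$, then
\begin{equation}\label{hess}
\langle\varphi,L\varphi\rangle\ge0\quad\text{whenever}\quad\int_\Cyl v^q\varphi=0 .
\end{equation}
Finally, $\alpha\ge\asym$ is equivalent to
\begin{equation}\label{delta}
\delta\coloneqq(2^*-2)\CH-(p-2)\mu\ge0 .
\end{equation}
Theorems \ref{thm:main} and \ref{thm:break} are therefore equivalent to the next two statements. The other results translate in the same way.

\begin{theorem}[Cylindrical form of Theorem \ref{thm:main}]\label{thm:cyl}
If $\delta\ge0$, then \eqref{eq} has exactly one solution $v$ up to translations in $\tau$. It is radial, and $\ker L=\R v'$.
\end{theorem}

\begin{theorem}[Cylindrical form of Theorem \ref{thm:break}]\label{thm:cylbreak}
If $(p-2)C(\alpha)\ge(2^*-p)\CS$, then \eqref{hess} fails for every radial solution.
\end{theorem}

\section{Notation and preliminaries}\label{sec:prel}

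We write $f\lesssim g$ if $f\le Mg$ with a constant $M$ independent of the variables under discussion.

\subsection{Radial functions and regularity}
The integral of $K$ over $\theta$ is a positive multiple of
\[
e^{-\bar m|\tau-\varsigma|}\,{}_2F_1\big(\bar m,1+s;\tfrac n2;e^{-2|\tau-\varsigma|}\big);
\]
see \cite[Proposition 2.1]{ADG}, or use the binomial series if $n=1$. All coefficients of this series are positive. Hence, for radial $f$,
\begin{equation}\label{series}
\Pc f=\sum_{j\ge0}\nu_j(f-f_j),\qquad f_j\coloneqq\frac{\sigma_j}2e^{-\sigma_j|\cdot|}*f,\qquad\sigma_j=\bar m+2j,
\end{equation}
where $\nu_j>0$ and $\sum_j\nu_j\sigma_j^{-2}<\infty$. Note that $f_j''=\sigma_j^2(f_j-f)$.

\begin{lemma}\label{lem:reg}
Every solution $v$ is smooth, positive and bounded, and tends to $0$ uniformly as $|\tau|\to\infty$. Elements of $\ker L$ are smooth. If $v$ is radial, then $v'\in H^s$ and $Lv'=0$.
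\end{lemma}

\begin{proof}
Smoothness and positivity are in \cite[Proposition 7.1]{DGK}. The subcritical bootstrap used there bounds a H\"older norm of $W=|x|^{-m}v$ on $\{\frac12<|x|<2\}$ in terms of $\|W\|_{L^{2^*}}$, which is invariant under dilations. So $v$ is bounded and uniformly continuous. Being in $L^2$, it tends to $0$. Interior regularity gives the claim on $\ker L$.

On radial functions, the symbol of $\Pc+\mu$ is comparable to $(1+|\xi|)^{2s}$. If $v\in H^r\cap L^\infty$ with $r\le1$, then $v^q\in H^r$, and hence $v\in H^{r+2s}$. By iteration $v\in H^{1+2s}$, and we may differentiate \eqref{eq}.
\end{proof}

\subsection{A ground state inequality for odd functions}
Let $\iota$ be the reflection $\tau\mapsto-\tau$ or $\omega_1\mapsto-\omega_1$, and let $\Cyl^+$ be $\{\tau>0\}$ or $\{\omega_1>0\}$ accordingly. The kernel $J(z,\zeta)=K(z,\zeta)-K(z,\iota\zeta)$ is positive on $\Cyl^+\times\Cyl^+$. For $Z$ odd under $\iota$ and $z\in\Cyl^+$,
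\begin{equation}\label{fold}
\Pc Z(z)=\mathrm{P.V.}\!\int_{\Cyl^+}J(z,\zeta)(Z(z)-Z(\zeta))\dd\zeta+2Z(z)\int_{\Cyl^+}K(z,\iota\zeta)\dd\zeta .
\end{equation}
For the second reflection, $J$ decays like $e^{-(\bar m+1)|\tau-\varsigma|}$. In that case we use \eqref{fold} to define $\Pc Z$ when $|Z|\lesssim e^{|\tau|}$.

\begin{lemma}\label{lem:gs}
Let $v$ be a solution invariant under $\iota$. Let $Z\not\equiv0$ be smooth and odd, with $Z\in L^2$ or, for the second reflection, $|Z|\lesssim e^{|\tau|}$. If $Z\ge0$ and $LZ\ge0$ in $\Cyl^+$, then $Z>0$ in $\Cyl^+$, and every odd $\psi\in H^s(\Cyl)$ satisfies
\[
\frac12\langle\psi,L\psi\rangle\ge\int_{\Cyl^+}\frac{LZ}Z\psi^2+\frac12\iint_{\Cyl^+\times\Cyl^+}J(z,\zeta)Z(z)Z(\zeta)\Big(\frac\psi Z(z)-\frac\psi Z(\zeta)\Big)^2 .
\]
\end{lemma}

\begin{proof}
At a zero of $Z$ in $\Cyl^+$, \eqref{fold} would give $LZ<0$. So $Z>0$ there.

Suppose first that $\psi$ is smooth and compactly supported away from $\partial\Cyl^+$. Test $LZ$ against $\psi^2/Z$ in $\Cyl^+$ and use
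\[
(a-b)^2-(A-B)\Big(\frac{a^2}A-\frac{b^2}B\Big)=AB\Big(\frac aA-\frac bB\Big)^2 .
\]
This gives the claim with equality. Such $\psi$ are dense among odd functions in $H^1$, hence in $H^s$, and Fatou's lemma finishes the proof.
\end{proof}

\subsection{The Sobolev optimizers}
For $d\in\R$ let
\[
B_d=\CS^{m/(2s)}(\cosh d\cosh\tau-\omega_1\sinh d)^{-m},\qquad B=B_0,\qquad \Psi=(\tanh\tau,\ \omega\sech\tau).
\]
Note that $|\Psi|=1$ and $B^{2^*-2}=\CS\sech^{2s}\tau$. We recall the following facts from \cite{Lieb,CFW}.
\begin{itemize}
\item The functions $B_d$ solve $(\Pc+\CH)B_d=B_d^{2^*-1}$.
\item Up to multiples, rotations and translations in $\tau$, they are all the optimizers of the Sobolev inequality $T(v)\coloneqq\Ec(v)+\CH\|v\|_2^2\ge S_*\|v\|_{2^*}^2$. The deficit controls the squared distance to the set of optimizers.
\item The kernel of $L_*=\Pc+\CH-(2^*-1)B^{2^*-2}$ is spanned by $\Psi_iB$, $0\le i\le n$.
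\end{itemize}

\section{Symmetry of positive solutions}\label{sec:sym}

Set
\[
b=n-mp=m(2^*-p)>0,\qquad\bar v=\mu^{\frac1{p-2}},\qquad k=\frac{b\,\bar v}{mq}.
\]
Given a solution $v$, define the shifted function $\Ws(x)=|x|^{-m}(v+k)$. The next lemma explains the choice of $k$.

\begin{lemma}\label{lem:shift}
In $\R^n\setminus\{0\}$ we have $(-\Delta)^s\Ws=f(|x|,\Ws)$, where $f(r,y)$ is defined for $\xi\coloneqq r^my-k>0$ and satisfies
\[
\partial_yf=r^{-2s}\big(q\xi^{q-1}-\mu+\CH\big),\qquad\partial_rf=-r^{-\bar m-1}F(\xi),
\]
with
\begin{equation}\label{F}
F(\xi)=b\,(\xi^{p-2}-\bar v^{\,p-2})(\xi-\bar v)+m\delta\,(\xi+k).
\end{equation}
In particular, if $\delta\ge0$, then $F\ge0$, and $F(\xi)>0$ for $\xi\ne\bar v$.
\end{lemma}

\begin{proof}
By \eqref{conj} and \eqref{eq}, we can take $f=r^{-\bar m}g(\xi)$ with $g(\xi)=\xi^q-\mu\xi+\CH(\xi+k)$. The formula for $\partial_yf$ follows. The formula for $\partial_rf$ holds with
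\[
F=\bar mg-m(\xi+k)g'=b\xi^q-mqk\,\xi^{q-1}+2s(\CH-\mu)\xi+k(2s\CH+m\mu).
\]
This equals \eqref{F}, because $mqk=b\bar v$, $b+m(p-2)=2s$ and $m\delta=2s\CH-m(p-2)\mu$.
\end{proof}

\begin{proposition}\label{prop:mp}
If $\delta\ge0$, every solution is radial and satisfies $v'\le m(v+k)$.
\end{proposition}

\begin{proof}
For $a>0$, let $\Sigma_a=\{x_1>a\}$, let $x^a$ be the reflection of $x$ across $\partial\Sigma_a$, and put $w_a(x)=\Ws(x)-\Ws(x^a)$. In $\Sigma_a$ we have $|x|>|x^a|$, and so $|x|^mw_a\le v$. Also $w_a\to-\infty$ as $x\to2ae_1$. We write $\mathsf k(x)=C_{n,s}|x|^{-n-2s}$.

\textbf{Step 1.} \emph{A differential inequality.}
Let $x\in\Sigma_a$ with $w_a(x)\ge0$. For $r\ge|x^a|$ we have $r^m\Ws(x^a)>k$. By Lemma \ref{lem:shift}, $f(r,\Ws(x^a))$ is then defined and non-increasing in $r$. Therefore
\begin{equation}\label{diffineq}
(-\Delta)^sw_a(x)\le f(|x|,\Ws(x))-f(|x|,\Ws(x^a))\le\frac{qv(x)^{q-1}-\mu+\CH}{|x|^{2s}}\,w_a(x).
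\end{equation}

\textbf{Step 2.} \emph{Location of positive maxima.}
Suppose that $M=\sup_{\Sigma_a}|x|^mw_a>0$. Since $v\to0$ at infinity, $M$ is attained at some $x_0\in\Sigma_a$. The function $\psi=M|x|^{-m}-w_a$ is non-negative in $\Sigma_a$ and vanishes at $x_0$. For $y\in\Sigma_a$ we have
\[
\psi(y^a)\ge M|y^a|^{-m}-\psi(y)\qquad\text{and}\qquad\mathsf k(x_0-y)\ge\mathsf k(x_0-y^a).
\]
Hence
\[
-(-\Delta)^s\psi(x_0)=\int_{\R^n}\psi(y)\,\mathsf k(x_0-y)\dd y\ge M\int_{\R^n\setminus\Sigma_a}|y|^{-m}\mathsf k(x_0-y)\dd y .
\]
By \eqref{diffineq}, the left side is at most $M|x_0|^{-\bar m}(qv(x_0)^{q-1}-\mu)$. Thus
\begin{equation}\label{maxloc}
qv(x_0)^{q-1}\ge\mu+|x_0|^{\bar m}\int_{\R^n\setminus\Sigma_a}|y|^{-m}\mathsf k(x_0-y)\dd y .
\end{equation}
By Lemma \ref{lem:reg}, $x_0$ lies in a compact subset of $\R^n\setminus\{0\}$ that does not depend on $a$. The integral in \eqref{maxloc} blows up as $x_0$ approaches $\partial\Sigma_a$. So the distance from $x_0$ to $\partial\Sigma_a$ is bounded below, independently of $a$.

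\textbf{Step 3.} \emph{Moving the plane.}
By Step 2, $w_a\le0$ in $\Sigma_a$ for large $a$. Let $a_0\ge0$ be the least number such that this holds for all $a>a_0$, and suppose that $a_0>0$. Then $w_{a_0}\le0$ in $\Sigma_{a_0}$, and there are $a_j\uparrow a_0$ with positive maxima at points $x_j$.

By Step 2, a subsequence of $(x_j)$ converges to some $x_\infty\in\Sigma_{a_0}$. Since $k|x_j^{a_j}|^{-m}\le\Ws(x_j)$ stays bounded, $x_\infty\ne2a_0e_1$. Hence $w_{a_0}(x_\infty)=0$, and \eqref{diffineq} gives $(-\Delta)^sw_{a_0}(x_\infty)\le0$. But $w_{a_0}\not\equiv0$, so
\[
(-\Delta)^sw_{a_0}(x_\infty)=-\int_{\Sigma_{a_0}}w_{a_0}(y)\big(\mathsf k(x_\infty-y)-\mathsf k(x_\infty-y^{a_0})\big)\dd y>0 .
\]
This contradiction shows that $a_0=0$.

The direction $e_1$ was arbitrary, so $\Ws(x)\le\Ws(y)$ whenever $|x|>|y|>0$. By continuity, $\Ws$ is radial and non-increasing, which is the claim.
\end{proof}

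The next lemma holds for all $\alpha$. For $n\ge2$, its first part is \cite[Theorem 1.3]{ADG}.

\begin{lemma}\label{lem:even}
After a translation, every solution is even in $\tau$ and non-increasing for $\tau>0$. If it is radial, then $v'<0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $w_a=v(\tau,\omega)-v(2a-\tau,\omega)$ on $\{\tau>a\}$, for $a\in\R$. Where $w_a\ge0$, we have $(\Pc+\mu)w_a\le qv^{q-1}w_a$. At a positive maximum $z_0$, formula \eqref{fold} gives
\[
qv(z_0)^{q-1}\ge\mu+2\int_{\{\varsigma<a\}}K(z_0,\zeta)\dd\zeta ,
\]
which replaces \eqref{maxloc}. Define $a_0$ as in Step 3 above, now in $[-\infty,\infty)$. It is finite because $v\to0$ as $\tau\to-\infty$. The argument of Step 3 gives a contradiction unless $w_{a_0}\equiv0$. This proves the first claim, and the second follows from Lemma \ref{lem:gs} with $Z=-v'$.
\end{proof}

From now on, solutions are always taken to be even in $\tau$. If $\delta\ge0$, Proposition \ref{prop:mp} then gives
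\begin{equation}\label{harnack}
|v'|\le m(v+k)\quad\text{on }\R .
\end{equation}

\section{A peak estimate and uniqueness}\label{sec:peak}

All functions in this section are radial. With the notation of \eqref{series}, define for $f,g\in C^\infty(\R)\cap H^s(\R)$
\[
\Hc[f,g]=\sum_j\nu_j\Big((f-f_j)(g-g_j)-\sigma_j^{-2}f_j'g_j'\Big).
\]
On compact sets, $f-f_j=O(\sigma_j^{-2})$ and $f_j'=O(1)$, so the series converges locally uniformly. The derivative of its $j$-th term is $\nu_j\big(f'(g-g_j)+g'(f-f_j)\big)$. Hence
\begin{equation}\label{Hder}
\Hc[f,g]'=f'\,\Pc g+g'\,\Pc f .
\end{equation}
Moreover $\Hc[f,g]\in L^1(\R)$, because Plancherel's theorem gives
\[
\int_\R\sum_j\nu_j\big((f-f_j)^2+\sigma_j^{-2}f_j'^2\big)=\int_\R\sum_j\frac{\nu_j\xi^2}{\xi^2+\sigma_j^2}|\hat f|^2\dd\xi=\int_\R f\,\Pc f<\infty .
\]
Let $\eta(f)=(f(0)-f_j(0))_{j\ge0}$ and $\langle\eta,\tilde\eta\rangle_\nu=\sum_j\nu_j\eta_j\tilde\eta_j$. For even $f$ and $g$ we have $\Hc[f,g](0)=\langle\eta(f),\eta(g)\rangle_\nu$. Finally, let $E(\xi)=\frac2p\xi^p-\mu\xi^2$. A direct computation gives
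\begin{equation}\label{Econc}
2EE''-(E')^2=\frac{4(p-2)}p\,\xi^p\,\big(\xi^{p-2}-q\mu\big).
\end{equation}

\begin{lemma}\label{lem:ham}
\begin{enumerate}[label=(\roman*)]
\item If $v$ is a radial solution, then $\|\eta(v)\|_\nu^2=E(v(0))$ and $\sum_j\nu_j\eta_j(v)=\frac12E'(v(0))$.
\item Let $Q$ be smooth, bounded and even, with $Q'<0$ on $(0,\infty)$. If $\psi\in H^s(\R)\setminus\{0\}$ is smooth and even and solves $\Pc\psi+\mu\psi=Q\psi$, then
\[
\|\eta(\psi)\|_\nu^2<(Q(0)-\mu)\,\psi(0)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Hder}, the integrable function $\Hc[v,v]-E(v)$ is constant, hence zero. This gives the first identity in (i). The second is \eqref{eq} at $\tau=0$.

For (ii), the integrable function $h=\Hc[\psi,\psi]-(Q-\mu)\psi^2$ satisfies $h'=-Q'\psi^2\ge0$ on $(0,\infty)$. So $h\to0$ at infinity, and $h(0)=\int_0^\infty Q'\psi^2<0$.
\end{proof}

\begin{proposition}[Peak estimate]\label{prop:peak}
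If $\delta\ge0$, every solution satisfies $\frac p2\mu<v(0)^{p-2}\le q\mu$.
\end{proposition}

\begin{proof}
Write $v_0=v(0)$. By \eqref{harnack}, $v(\tau)+k\ge(v_0+k)e^{-m\tau}$ for $\tau>0$. Since $m+\sigma_j\ge n$,
\[
0<\eta_j(v)=\sigma_j\int_0^\infty e^{-\sigma_j\tau}(v_0-v(\tau))\dd\tau\le\frac{m(v_0+k)}{m+\sigma_j}\le\frac{m(v_0+k)}n .
\]
In particular $E(v_0)>0$, which is the lower bound.

Suppose that $v_0^{p-2}>q\mu$. We have $\frac{\log q}{q-1}\ge\frac1q\ge\log\frac pq$, so $\bar v<q^{-1/(q-1)}v_0\le\frac qpv_0$. Thus $mk\le\frac bpv_0$, and
\[
\eta_j(v)\le\frac{mp+b}{np}\,v_0=\frac{v_0}p\qquad\text{for all }j.
\]
Lemma \ref{lem:ham}(i) now gives $\frac2pv_0^p-\mu v_0^2\le\frac1p(v_0^p-\mu v_0^2)$. This says that $v_0^{p-2}\le q\mu$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:uniq}
If $\delta\ge0$, there is at most one even solution.
\end{proposition}

\begin{proof}
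Let $v\ne\tilde v$ be even solutions, with peaks $\xi\ge\tilde\xi$. Lemma \ref{lem:ham}(ii) applies to $\psi=v-\tilde v$ and $Q=q\int_0^1(tv+(1-t)\tilde v)^{q-1}\dd t$. Put $e=\sqrt E$. By Lemma \ref{lem:ham}(i) and the triangle inequality,
\begin{equation}\label{gram}
\big(e(\xi)-e(\tilde\xi)\big)^2\le\|\eta(\psi)\|_\nu^2<(\xi-\tilde\xi)\big(e(\xi)e'(\xi)-e(\tilde\xi)e'(\tilde\xi)\big).
\end{equation}
In particular $\xi>\tilde\xi$. By Proposition \ref{prop:peak} and \eqref{Econc}, $e$ is positive and concave on $[\tilde\xi,\xi]$. So
\[
e'(\xi)\le\frac{e(\xi)-e(\tilde\xi)}{\xi-\tilde\xi}\le e'(\tilde\xi).
\]
The right side of \eqref{gram} is therefore at most $(e(\xi)-e(\tilde\xi))^2$, a contradiction.
\end{proof}

\section{Non-degeneracy of positive solutions}\label{sec:nondeg}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
A multiple of a minimizer is a solution. By Proposition \ref{prop:mp}, Lemma \ref{lem:even} and Proposition \ref{prop:uniq}, the solution $v$ is radial and unique up to translations. Let $\varphi\in\ker L$.

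\textbf{Step 1.} \emph{$\varphi$ is radial.}
Let
\[
Z=-|x|^m\partial_1\Ws=e^{-\tau}\omega_1\big(m(v+k)-v'\big).
\]
By \eqref{harnack}, $|Z|\lesssim e^{|\tau|}$ and $Z\ge0$ in $\{\omega_1>0\}$. Clearly $Z\not\equiv0$.

We differentiate $(-\Delta)^s\Ws=f(|x|,\Ws)$ in $x_1$ at a point $x\ne0$. The derivative commutes with $(-\Delta)^s$ if the integral near the origin is read as a principal value, in agreement with \eqref{fold}. Indeed, $\Ws$ is radial, so integrating by parts outside $\{|y|\le\eps\}$ leaves a boundary term $O(\eps^{n-m})$. By Lemma \ref{lem:shift} and \eqref{conj}, we obtain
\[
LZ=e^{-\tau}\omega_1F(v).
\]
This is positive almost everywhere in $\{\omega_1>0\}$, since $v=\bar v$ for at most two values of $\tau$. By Lemma \ref{lem:gs}, $\langle\psi,L\psi\rangle>0$ for every $\psi\ne0$ that is odd in $\omega_1$. The odd part of $\varphi$ lies in $\ker L$, so it vanishes. The same holds for every reflection of the sphere, so $\varphi$ is radial.

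\textbf{Step 2.} \emph{The odd part in $\tau$.}
Lemma \ref{lem:gs} with $Z=-v'$ shows that the part of $\varphi$ which is odd in $\tau$ is a multiple of $v'$.

\textbf{Step 3.} \emph{The even part in $\tau$.}
Suppose that the even part $\psi$ is not zero, and let $v_0=v(0)$. Lemma \ref{lem:ham}(ii) with $Q=qv^{q-1}$ gives
\[
\|\eta(\psi)\|_\nu^2<\tfrac12E''(v_0)\,\psi(0)^2,
\]
so $\psi(0)\ne0$. By \eqref{Hder}, the integrable function $\Hc[v,\psi]-\frac12E'(v)\psi$ is constant, hence zero. Thus $\langle\eta(v),\eta(\psi)\rangle_\nu=\frac12E'(v_0)\psi(0)$. The Cauchy--Schwarz inequality now gives $E'(v_0)^2<2E(v_0)E''(v_0)$. By \eqref{Econc}, this contradicts Proposition \ref{prop:peak}.
\end{proof}

\section{Sharp quantitative stability}\label{sec:stab}

Corollary \ref{cor:stab} follows from Theorem \ref{thm:cyl} and the next proposition. The argument is that of \cite{BE}, as adapted in \cite[Section 8]{DGK}.

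\begin{proposition}\label{prop:BE}
Suppose that the minimizers are the multiples of the translates of a radial solution $v$, and that $\ker L=\R v'$. Then \eqref{stab} holds.
\end{proposition}

\begin{proof}
Orthogonality refers to $\|\cdot\|_*$. By \eqref{hess}, $L\ge0$ on $v^\perp$. If $\rho\in v^\perp$ and $\langle\rho,L\rho\rangle=0$, then $L\rho$ is a multiple of $v^q$, and pairing with $v$ shows that $L\rho=0$. The form $\int v^{p-2}\rho^2$ is compact on $H^s$, since $v\to0$ at infinity. So there is $c>0$ such that $\langle\rho,L\rho\rangle\ge c\|\rho\|_*^2$ for $\rho\perp v,v'$.

If \eqref{stab} fails, there are $w_j$ with $\|w_j\|_*=1$ whose deficit is $o(d_j^2)$, where $d_j$ is the distance from $w_j$ to the set of minimizers. Then $(w_j)$ is a minimizing sequence. For every admissible $\alpha$, such sequences are precompact up to translations \cite[Lemma 8.4]{DGK}. Hence $d_j\to0$.

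After translating and multiplying by constants, $w_j=v+\rho_j$, where $\rho_j\perp v,v'$ realizes the distance and $\rho_j\to0$. Taylor's formula gives
\[
\|w_j\|_*^2-S\|w_j\|_p^2=\langle\rho_j,L\rho_j\rangle+o(\|\rho_j\|_*^2)\ge\tfrac c2\|\rho_j\|_*^2,
\]
a contradiction.
\end{proof}

\section{Symmetry breaking for \texorpdfstring{$\alpha\le\abr$}{alpha below the breaking curve}}\label{sec:break}

\begin{proof}[Proof of Theorem \ref{thm:cylbreak}]
Let $v$ be an even radial solution. Then $\int v^p\Psi_i=0$ for $0\le i\le n$, so each $\Psi_iv$ is admissible in \eqref{hess}. Put $N(z,\zeta)=K(z,\zeta)(1-\Psi(z)\cdot\Psi(\zeta))\ge0$. Since $|\Psi|=1$ and $\int v^p=\|v\|_*^2$,
\[
\sum_i\langle\Psi_iv,L\Psi_iv\rangle=\iint N(z,\zeta)v(z)v(\zeta)-(p-2)\|v\|_*^2 .
\]
The equations for $B$ and $\Psi_iB$ give
\[
\int N(\cdot,\zeta)B(\zeta)\dd\zeta=\sum_i\Psi_i\Pc(\Psi_iB)-\Pc B=(2^*-2)B^{2^*-1}.
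\]
By the Schur test with weight $B$, the double integral is at most $(2^*-2)\int B^{2^*-2}v^2$. H\"older's and Sobolev's inequalities give $\int B^{2^*-2}v^2\le T(v)$, and $\|v\|_*^2=T(v)+C(\alpha)\|v\|_2^2$. Therefore
\[
\sum_i\langle\Psi_iv,L\Psi_iv\rangle\le\int_\Cyl\big((2^*-p)\CS\sech^{2s}\tau-(p-2)C(\alpha)\big)v^2<0 .\qedhere
\]
\end{proof}

\section{The threshold for \texorpdfstring{$p$}{p} close to \texorpdfstring{$2^*$}{the critical exponent}}\label{sec:sharp}

We write $\eps=2^*-p$ and $C=C(\alpha)=\gamma\eps$, and we use $C$ as the parameter in place of $\alpha$. By the results already proved, it remains to treat
\begin{equation}\label{window}
\CH\le(p-2)\gamma\le\CS .
\end{equation}
For small $\eps$, this keeps $\gamma$ in a compact subset of $(0,\infty)$. Let $\mathcal X$ and $\mathcal Y$ be the spaces of continuous functions on $\Cyl$, even in $\tau$, for which the respective norms
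\[
\|f\|_{\mathcal X}=\sup\frac{|f|}{1+|\tau|},\qquad\|\rho\|_{\mathcal Y}=\sup e^{(m+s)|\tau|}|\rho|
\]
are finite.

\subsection{The limiting energy}
Let $\Mc_r(d)=\int_\Cyl B_d^r$ and $y=\log\cosh d$. The quantity $\Mc_{2^*}$ does not depend on $d$. Set
\[
\Phi_\gamma=\frac\gamma2\Mc_2+\frac m{2^*}\Mc_{2^*}\,y,\qquad\gamma_*=\frac{C_*}{2^*-2}.
\]
A Beta integral shows that $C_*=\Mc_{2^*}/\Mc_2(0)$. Since $\Mc_{2^*}=T(B)=\CS\int B^2\sech^{2s}\tau$, we have $\CH<C_*<\CS$.

\begin{lemma}\label{lem:limit}
We have $\partial_r\Mc_r|_{r=2^*}=m\Mc_{2^*}y+\mathrm{const}$. As a function of $y\ge0$, $\Mc_2$ is strictly convex, with $\partial_y\Mc_2(0)<0<\partial_y^2\Mc_2(0)$, and it tends to $0$ at infinity. Moreover, $\partial_y\Phi_\gamma(0)$ has the sign of $\gamma_*-\gamma$.
\end{lemma}

\begin{proof}
Up to a constant factor, $\Mc_r(d)$ is the value at $(x_0,h)=(e_1\tanh d,\sech d)$ of
\[
\int_{\R^n}\Big(\frac h{h^2+|x-x_0|^2}\Big)^{mr}|x|^{mr-n}\dd x .
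\]
On the hyperbolic half-space $\{h>0\}$, this is an eigenfunction of the Laplacian with eigenvalue $mr(mr-n)$. It depends only on the distance $d$ from the vertical axis. On such functions the Laplacian is $\partial_d^2+((n-1)\coth d+\tanh d)\partial_d$. One integration gives
\[
\partial_y\Mc_r=\frac{mr(mr-n)}{n\sinh^nd}\int_0^d\Mc_r(t)\dd(\sinh^nt).
\]
Differentiating at $r=2^*=n/m$ proves the first claim.

For $r=2$, the formula says that $\partial_y\Mc_2$ is $-\frac{4ms}n$ times an average of $\Mc_2$ over $[0,d]$. So $\Mc_2$ is strictly decreasing and $\partial_y\Mc_2$ is strictly increasing. At the origin,
\[
\partial_y\Mc_2(0)=-\frac{4ms}n\Mc_2(0),\qquad\partial_y^2\Mc_2(0)=-\frac{4ms}{n+2}\,\partial_y\Mc_2(0).
\]
The first identity also gives the sign of $\partial_y\Phi_\gamma(0)$.

Finally, by scaling, $\Mc_2(d)$ is a multiple of $\int(1+|x|^2)^{-2m}|x+e_1\sinh d|^{-2s}\dd x$. This tends to $0$ by Hardy's inequality and the density of $C_c^\infty$ in $\dot H^s$.
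\end{proof}

\subsection{The Green operator}
The operator $G=(\Pc+\CH+C)^{-1}$ preserves positivity.

\begin{lemma}\label{lem:green}
For small $C\ge0$ there is $\varrho=\varrho(C)$, with $\varrho\to m$ as $C\to0$, such that, uniformly in $C$,
\[
Ge^{-(m+s)|\tau|}\lesssim e^{-\varrho|\tau|}\lesssim G\mathbf 1_{\{|\tau|\le1\}},\qquad Ge^{-\varrho|\tau|}\lesssim(1+|\tau|)e^{-\varrho|\tau|}.
\]
\end{lemma}

\begin{proof}
On radial functions, $G$ has the symbol $1/A(\xi^2)$, where $A(z)=\mu+\sum_j\nu_jz/(z+\sigma_j^2)$. This is an unbounded complete Bernstein function, so $1/A$ is a Stieltjes function \cite[Theorem 7.3]{SSV}. That is, $1/A(z)=\int\frac{2r}{z+r^2}\dd\pi(r)$ for a positive measure $\pi$, and $G$ is convolution with $\int e^{-r|\tau|}\dd\pi(r)$.

On $(-\bar m^2,\infty)$, the function $A$ is analytic and increasing, with one simple zero $-\varrho^2$. By \eqref{conj}, $\varrho=m$ when $C=0$. So $\pi$ is the sum of an atom at $\varrho$, of mass comparable to $1$, and a measure on $[\bar m,\infty)$. Since $\int\frac2r\dd\pi=1/\mu$, the kernel of $G$ has the form $c\,e^{-\varrho|\tau|}+\tilde g$, with $c$ comparable to $1$, $\tilde g\ge0$ and $\int e^{(m+s)|\tau|}\tilde g\lesssim1$. The three bounds follow.
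\end{proof}

\subsection{Convergence of minimizers}

\begin{lemma}\label{lem:conv}
Let $\eps_j\to0$ and $\gamma_j\to\gamma$, and let $v_j$ be corresponding even solutions that are minimizers. After passing to a subsequence and rotating, $\log(v_j/B_d)\to0$ in $\mathcal X$, where $d\ge0$ minimizes $\Phi_\gamma$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Convergence in $H^s$.}
Testing with $B$ shows that the best constants satisfy $S_j\le S_*+O(\eps_j)$. Put
\[
T_j=\frac{T(v_j)}{\|v_j\|_{2^*}^2}\ge S_*,\qquad r_j=\frac{\|v_j\|_2^2}{\|v_j\|_{2^*}^2}\le\frac{T_j}{\CH}.
\]
H\"older's inequality gives $T_jr_j^{-\theta_j}\le S_j$, with $\theta_j$ comparable to $\eps_j$. Hence $T_j\to S_*$, $S_j\to S_*$ and $r_j\gtrsim1$. Also $\|v_j\|_*^2=S_j^{p_j/(p_j-2)}\to T(B)$.

So the distance from $v_j$ to a rotated and translated $B_{d_j}$ tends to $0$. Since $r_j\gtrsim1$ and $\Mc_2\to0$ at infinity, $(d_j)$ is bounded. Since $v_j$ is even, the translations tend to $0$. Thus we may assume that $v_j\to B_d$ in $H^s$.

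\textbf{Step 2.} \emph{Convergence in $\mathcal X$.}
As $v_j$ converges in $L^{2^*}$, the potentials $v_j^{p_j-2}$ split, uniformly in $j$, into a bounded part and a part that is as small as we wish in $L^{n/(2s)}$. The Brezis--Kato iteration therefore bounds $(v_j)$ in every $L^r$, $2\le r<\infty$. Interior regularity then gives a uniform H\"older bound, so $v_j\to B_d$ uniformly.

Fix $t\in(0,m)$. Then $0<-C(t)<\CH$, and $\psi=e^{-(m-t)|\tau|}$ satisfies $(\Pc+\CH)\psi\ge-C(t)\psi$ for $\tau\ne0$. For large $j$ we have $v_j^{p_j-2}<-C(t)$ outside a fixed compact set. The maximum principle gives $v_j\le M_t\psi$, with $M_t$ independent of $j$.

In the other direction, Lemma \ref{lem:green} gives $v_j=Gv_j^{p_j-1}\gtrsim e^{-\varrho_j|\tau|}$ with $\varrho_j\to m$. Since $t$ is arbitrary, these bounds and the uniform convergence yield $\|\log(v_j/B_d)\|_{\mathcal X}\to0$.

\textbf{Step 3.} \emph{Identification of $d$.}
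We have
\[
\log\frac{\|v\|_*^2}{\|v\|_p^2}=\log\frac{T(v)}{\|v\|_{2^*}^2}+\log\Big(1+\gamma\eps\frac{\|v\|_2^2}{T(v)}\Big)+2\log\frac{\|v\|_{2^*}}{\|v\|_p}.
\]
For $v=v_j$, the first term is at least $\log S_*$. By Lemma \ref{lem:limit}, the other two add up to
\[
\eps_j\big(2\Phi_\gamma(d)/\Mc_{2^*}+c+o(1)\big),
\]
where $c$ does not depend on $d$. For $v=B_{d'}$, the first term equals $\log S_*$, and the same expansion holds with $d'$ in place of $d$. Minimality gives $\Phi_\gamma(d)\le\Phi_\gamma(d')$.
\end{proof}

\subsection{The reduction}
Fix an even function $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\chi\not\equiv0$. For $a\in\R^n$, we look for $v=Be^f$ and $\ell\in\R^n$ such that
\begin{equation}\label{LS}
v=G\big(v^q+\chi(\tau)\,\ell\cdot\omega\big),\qquad\int_\Cyl\chi(\tau)\,\omega\,v=a .
\end{equation}

\begin{lemma}\label{lem:LS}
For $(a,p,C)$ close to $(0,2^*,0)$ with $C\ge0$, the system \eqref{LS} has exactly one solution $(f,\ell)$ in a fixed neighborhood of $0$ in $\mathcal X\times\R^n$. This solution is smooth in $a$, and each of its $a$-derivatives is Lipschitz in $(p,C)$.
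\end{lemma}

\begin{proof}
Write the first equation as $f=\log(G\rho/B)$, with $\rho=(Be^f)^q+\chi\,\ell\cdot\omega$. Since $B^{2^*-1}\lesssim e^{-(m+2s)|\tau|}$, the map $(f,\ell,p)\mapsto\rho\in\mathcal Y$ is smooth near $(0,0,2^*)$.

By Lemma \ref{lem:green}, $G\rho$ is comparable to $e^{-\varrho|\tau|}$ for $\rho$ near $B^{2^*-1}$. Hence $\rho\mapsto\log(G\rho/B)\in\mathcal X$ is smooth, and its derivatives are products of bounded ratios $G\rho_i/G\rho$. Since $\partial_CG=-G^2$, the last bound in Lemma \ref{lem:green} shows that this map and its derivatives are Lipschitz in $C$ with values in $\mathcal X$.

At the base point, the operator $h\mapsto G(B^{2^*-1}h)/B$ sends bounded subsets of $\mathcal X$ to uniformly bounded, locally equicontinuous families. So it is compact on $\mathcal X$, and the linearized system is Fredholm of index zero. An element $(h,\ell)$ of its kernel satisfies
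\[
L_*(Bh)=\chi\,\ell\cdot\omega,\qquad\int\chi\,\omega Bh=0 .
\]
Pairing the first equation with $\Psi_iB$, $1\le i\le n$, gives $\ell=0$. Then $h$ is a combination of $\Psi_1,\dots,\Psi_n$, and the second equation gives $h=0$. The implicit function theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{Step 1.} \emph{The reduced energy.}
By uniqueness, the solution of \eqref{LS} is equivariant under $O(n)$. In particular, $a=0$ gives $\ell=0$ and a radial solution $v_{\mathrm{rad}}$ of \eqref{eq}.

Take $a=a(d)e_1$, where $a(d)=\int\chi\,\omega_1B_d$ is odd and $a'(0)>0$. Then $\ell=\ell_1e_1$, and for $(p,C)=(2^*,0)$ the solution is $B_d$. Let
\[
\Phi(d;p,C)=\frac12\|v\|_*^2-\frac1p\int v^p .
\]
This is a smooth even function of $d$, and hence a smooth function of $y\in[0,y_0]$ for some $y_0>0$. Its $C^2$ norm in $y$ is controlled by its $C^4$ norm in $d$.

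By \eqref{LS}, the first variation of the energy at $v$ is $\varphi\mapsto\ell\cdot\int\chi\,\omega\varphi$. It vanishes on differences of solutions with the same $a$. These solutions depend on $(p,C)$ in a Lipschitz way, also in $H^s$, because $v=G\rho$ and $\mathcal Y\subset L^2$. Therefore
\[
\partial_d\Phi=\ell_1a'(d),\qquad\partial_C\Phi=\frac12\int v^2,\qquad-\partial_p\Phi=\frac1p\int v^p\log v-\frac1{p^2}\int v^p .
\]
By Lemma \ref{lem:LS}, the last two expressions are continuous in $(p,C)$ with values in $C^2([0,y_0])$. We integrate them from $(2^*,0)$, where $\Phi$ is constant in $d$, and use Lemma \ref{lem:limit}. Uniformly under \eqref{window}, this gives
\[
\Phi=\mathrm{const}+\eps\big(\Phi_\gamma+o(1)\big)\ \text{ in }C^2([0,y_0]),\qquad\partial_C\partial_y\Phi(0)=\tfrac12\partial_y\Mc_2(0)+o(1)<0 .
\]
After decreasing $y_0$, the following two facts hold for small $\eps$:
\begin{itemize}
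\item $\Phi$ is strictly convex in $y\in[0,y_0]$;
\item $\partial_y\Phi(0)$ has the sign of $C_{\mathrm{FS}}-C$, for a number $C_{\mathrm{FS}}=(\gamma_*+o(1))\eps$.
\end{itemize}
Define $\aFS$ by $C(\aFS)=C_{\mathrm{FS}}$. This gives the stated limit, and $\abr<\aFS<\asym$ because $\CH<C_*<\CS$.

\textbf{Step 2.} \emph{The spectrum at $v_{\mathrm{rad}}$.}
As $\eps\to0$, the operator $L-L_*$ at $v_{\mathrm{rad}}$ tends to $0$ in norm on $L^2$. Moreover, $0$ is an isolated eigenvalue of $L_*$ of multiplicity $n+1$. By rotation invariance, the spectrum of $L$ near $0$ therefore consists of two parts:
\begin{itemize}
\item the eigenvalue $0$, with eigenfunction $v_{\mathrm{rad}}'$;
\item an $n$-fold eigenvalue $\varkappa$, with eigenfunctions $\phi(\tau)\omega_i$, where $\phi\to B\sech\tau$ in $L^2$.
\end{itemize}
Differentiating \eqref{LS} at $d=0$ gives
\[
L\,\partial_dv=\frac{\partial_y\Phi(0)}{a'(0)}\,\chi\,\omega_1,\qquad\text{and}\qquad\partial_dv\to m\,\omega_1B\sech\tau\ \text{ in }L^2.
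\]
Pairing with $\phi\,\omega_1$ shows that $\varkappa$ has the sign of $\partial_y\Phi(0)$, that is, of $C_{\mathrm{FS}}-C$.

\textbf{Step 3.} \emph{Conclusion.}
Suppose that $C\le C_{\mathrm{FS}}$. Then $\gamma\le\gamma_*+o(1)$. For $\gamma\le\gamma_*$, Lemma \ref{lem:limit} shows that $d=0$ is the only minimum point of $\Phi_\gamma$. By Lemma \ref{lem:conv}, for small $\eps$ every even minimizing solution lies in the neighborhood of Lemma \ref{lem:LS} and solves \eqref{LS} with $\ell=0$. After a rotation, it is a critical point of $d\mapsto\Phi$. But $\partial_y\Phi>0$ on $(0,y_0]$ by Step 1, so it equals $v_{\mathrm{rad}}$.

By Step 2, $\ker L$ has dimension $1$ if $C<C_{\mathrm{FS}}$, and dimension $n+1$ if $C=C_{\mathrm{FS}}$. In the first case, Proposition \ref{prop:BE} gives \eqref{stab}.

Suppose finally that $C>C_{\mathrm{FS}}$. For small $\eps$, Lemmas \ref{lem:conv} and \ref{lem:LS} show that a radial even minimizing solution would equal $v_{\mathrm{rad}}$. But now $\varkappa<0$, so $\phi\,\omega_1$ violates \eqref{hess}. Hence no minimizer is radial.
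\end{proof}

\end{document}
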